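# Optimal finite price menus under convex dispersion constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller randomizes over at most $N$ prices to maximize worst-case revenue. Van Eck, Kleer and van Leeuwaarden solved this problem when the mean and variance of the buyer's valuation are known. We extend their theorem to every convex dispersion function $\varphi$ for which $\ln\varphi''(e^t)$ is concave, and we show that the optimal menu is unique. This class includes every real power moment. We also show that an arbitrary family of convex moment bounds reduces to its individual members, for every $N$. For the variance, we prove their conjecture that the expected price turns exactly once as the variance grows. For the $q$-th moment and $N\ge2$, the expected price diverges at high dispersion exactly when $q$ exceeds the positive root of $q+\dots+q^N=1$.

## 1. The problem and previous results

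A *menu* consists of at most $N$ positive prices $p_i$, offered with probabilities $w_i$. If the valuation $X\ge0$ has law $F$, the menu earns $\sum_i w_ip_iF(X\ge p_i)$. Its *guarantee* over a set $\mathcal P$ of laws is the infimum of this revenue over $\mathcal P$. Let $V_N(\mathcal P)$ be the supremum of the guarantees, and let $\bar p=\sum_i w_ip_i$ denote the expected price.

Fix a mean $\mu>0$. A *dispersion function* is a convex $\varphi:(0,\infty)\to[0,\infty)$ with $\varphi(\mu)=0$, extended by $\varphi(0)=\varphi(0+)\le\infty$. Any convex function takes this form after subtracting a supporting line at $\mu$. For $s\ge0$, put
$$\mathcal P(\varphi,s)=\{F:\ E_FX=\mu,\ E_F\varphi(X)\le s\}.$$

The best previous results are as follows.

- **One price.** Azar and Micali [1] treat the variance. Kleer, van Leeuwaarden and Verseveldt [6] treat general dispersion measures.
- **Unrestricted menus.** Carrasco et al. [2] treat power moments. Che and Zhong [3] treat smooth convex dispersion functions, and show that among several such bounds only the most binding one matters.
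- **Every finite $N$.** Wang [9] solves the case of a known mean and support. Van Eck, Kleer and van Leeuwaarden [5] reduce mean absolute deviation to that case. Their main result, Theorem 3.1, solves the mean–variance case by a recursion and two equations in two unknowns.

For $N\ge2$, [5] also proves that $\bar p$ decreases in the standard deviation on some interval $(0,\sigma_l)$ and increases on some interval $(\sigma_h,\infty)$. It conjectures that one can take $\sigma_l=\sigma_h$. The behaviour of the individual prices is examined there only numerically.

## 2. New results

A *ladder* is a vector $0<p_0\le p_1\le\dots\le p_{N+1}=z$. Write $r_i=p_{i+1}/p_i$ and $u_i=r_i-1$ for $0\le i\le N$. Let $Q_p$ be the law whose survival function $Q_p(X>x)$ equals $1$ below $p_0$, equals $p_0/p_i$ on $[p_i,p_{i+1})$, and vanishes from $z$ on. For any function $f$,
$$E_{Q_p}f=f(p_1)+p_0\sum_{i=1}^N\frac{f(p_{i+1})-f(p_i)}{p_i},\qquad E_{Q_p}X=p_0\Big(1+\sum_{i=0}^Nu_i\Big).\tag{1}$$

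For $0<R\le\mu$, let $\Lambda(R)$ be the set of ladders with $p_0=R$ and mean $\mu$. In the coordinates $u$ it is the simplex $\sum u_i=\mu/R-1$. Hence
$$\Phi_\varphi(R)=\max_{p\in\Lambda(R)}E_{Q_p}\varphi$$
is continuous in $R$, and $\Phi_\varphi(\mu)=0$.

Given a ladder, choose a subgradient $\theta$ of $\varphi$ at $z$ and put $h(x)=\theta x-\varphi(x)$. The *menu of the ladder* has prices $p_1,\dots,p_N$ and weights
$$w_i=\frac{W_i}{D},\qquad W_i=\frac{h(p_{i+1})-h(p_i)}{p_i},\qquad D=\sum_{i=1}^NW_i.\tag{2}$$

**Theorem 1 (arbitrary convex constraints).** Let $\mathcal P=\bigcap_k\mathcal P(\varphi_k,s_k)$ for any nonempty family of constraints. For $0<R<\mu$,
$$V_N(\mathcal P)>R\iff \Phi_{\varphi_k}(R)>s_k\text{ for some }k.$$
Consequently,
$$V_N(\mathcal P)=\sup_kV_N(\mathcal P(\varphi_k,s_k)).$$
For a single constraint with $s>0$ and value $V>0$, we have $V<\mu$ and $\Phi_\varphi(V)=s$. The menu of any ladder attaining $\Phi_\varphi(V)$ is then optimal.

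Thus a menu that is optimal for the most valuable single constraint is optimal for all of them together.

Call $\varphi$ *regular* if it is $C^2$ on $(0,\infty)$, $\varphi''>0$, and $t\mapsto\ln\varphi''(e^t)$ is concave. Examples are given by $\varphi''(x)=x^a(1+cx)^{-b}e^{-dx}$ with $a\in\mathbb R$ and $b,c,d\ge0$. Put $\bar s=\varphi(0)+\mu\varphi'(\infty)\le\infty$. Since $\varphi(x)\le\varphi(0)+x\varphi'(\infty)$, the constraint is vacuous when $s\ge\bar s$.

Any pair $0<p_N<z$ generates $p_{N-1},\dots,p_0$ by the explicit recursion
$$u_{i-1}=\int_1^{r_i}\frac{\varphi'(z)-\varphi'(p_iy)}{\varphi'(z)-\varphi'(p_i)}\,dy,\qquad i=N,\dots,1.\tag{3}$$
We call the resulting ladder *stationary*. The integrand lies strictly between $0$ and $1$ inside the interval, so $0<u_0<\dots<u_N$.

**Theorem 2 (main theorem).** Let $\varphi$ be regular, $0<s<\bar s$ and $N\ge1$.

1. Exactly one stationary ladder satisfies $E_{Q_p}X=\mu$ and $E_{Q_p}\varphi=s$.
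2. Its menu is the only optimal menu for $\mathcal P(\varphi,s)$, and the optimal guarantee is $p_0$.
3. The same holds when the constraint is $E\varphi(X)=s$.

The case $\varphi(x)=(x-\mu)^2$ gives the optimal menu of [5, Theorem 3.1].

For $q\in\mathbb R$, let $\varphi_q$ be the dispersion function with $\varphi_q''(x)=x^{q-2}/\mu^q$. For $q\ne0,1$,
$$E\varphi_q(X)=\frac{E(X/\mu)^q-1}{q(q-1)}.$$
The cases $q=1$ and $q=0$ are the Theil index and the mean log deviation. For $q<2$ the constraint allows infinite variance.

For $\varphi_q$, recursion (3) is invariant under scaling. A stationary ladder with mean $\mu$ is therefore determined by the single number $v=u_N\in(0,\infty)$. Its dispersion $s_q(v)$ lies in $(0,\bar s)$, is continuous, and tends to $0$ as $v\to0$. By Theorem 2, $s_q$ is a bijection onto $(0,\bar s)$, so it is strictly increasing. Thus one monotone equation, $s_q(v)=s$, determines the optimal menu for every $q$ and $N$.

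**Theorem 3 (threshold for high prices).** Let $N\ge2$, and let $q_N\in(\frac12,1)$ solve $q+\dots+q^N=1$. For $\varphi=\varphi_q$, as $s\uparrow\bar s$, the optimal expected price

- tends to $\infty$ if $q>q_N$;
- stays bounded away from $0$ and $\infty$ if $q=q_N$;
- tends to $0$ if $q<q_N$.

If $q>1$, then also $p_1\to\mu/(N+\frac q{q-1})$, $p_j\to\infty$ for $j\ge2$, and every $w_i\to1/N$.

**Theorem 4 (one turning point).** Let $N\ge2$, and consider the optimal menu for mean $\mu$ and standard deviation $\sigma$.

1. There is $\sigma^*\in(0,\infty)$ such that $\bar p$ strictly decreases on $(0,\sigma^*]$ and strictly increases on $[\sigma^*,\infty)$.
2. Each $p_j$ with $j\ge2$ has the same property, with turning points $\sigma_N<\dots<\sigma_2$.
3. The lowest price strictly decreases from $\mu$ to $\mu/(N+2)$.

Part 1 proves the conjecture of [5].

**Credit for methods.** The laws $Q_p$, the quadratic case of Lemma 5, and the quadratic case of the linearized recursion appear in [5]. The uniqueness proof there uses scale invariance, which general $\varphi$ lacks, and we replace it by a maximum principle. The weights (2) are a discrete version of the price density in [3]. Log-concavity plays a similar role in uniqueness theorems for optimal quantizers [8].

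## 3. Proof of Theorem 1

**Lemma 5.** Let $p\in\Lambda(R)$ and $E_{Q_p}\varphi>0$. Then (2) defines a menu, and its guarantee over $\mathcal P(\varphi,s)$ is at least $R+(E_{Q_p}\varphi-s)/D$.

*Proof.* The function $h$ is concave and maximal at $z$, so $W_i\ge0$. If $D=0$, then $\varphi$ is affine on $[p_1,z]$. This gives $E_{Q_p}\varphi=\varphi(\mu)=0$, which is excluded.

For every $x\ge0$,
$$\sum_iW_ip_i\mathbf 1\{x\ge p_i\}\ge h(x)-h(p_1).$$
Indeed, for $x<p_1$ the right side is nonpositive. Otherwise let $j\le N$ be the largest index with $p_j\le x$. The left side is $h(p_{j+1})-h(p_1)$, and $h(p_{j+1})\ge h(x)$.

Take expectations under a law in $\mathcal P(\varphi,s)$. Then $D$ times the revenue is at least $\theta\mu-s-h(p_1)$. By (1) applied to $h$, this equals $RD+E_{Q_p}\varphi-s$. ∎

For the upper bound, take prices $a_1\le\dots\le a_N$ and $R\in(0,\mu)$. Put
$$S(x)=\frac{R}{\max(\{R\}\cup\{a_i:a_i\le x\})}.$$
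There is a unique $z\ge\mu$ with $\int_0^zS=\mu$. Cut off at $z$, the function $S$ is the survival function of the ladder $p(a,R)\in\Lambda(R)$ with entries $\min(\max(a_i,R),z)$. This ladder depends continuously on $(a,R)$, and its law gives probability at most $R/a_i$ to $\{X>a_i\}$. Therefore, for $0<\varepsilon<1$,
$$\text{every menu with prices }a\text{ earns at most }\frac R{1-\varepsilon}\text{ under }Q_{p((1-\varepsilon)a,R)}.\tag{4}$$

Suppose $\Phi_{\varphi_k}(R)\le s_k$ for all $k$. Then the laws in (4) belong to $\mathcal P$, so $V_N(\mathcal P)\le R$. If instead $\Phi_{\varphi_k}(R)>s_k$ for some $k$, Lemma 5 gives $V_N(\mathcal P)\ge V_N(\mathcal P(\varphi_k,s_k))>R$. This proves the equivalence. All values lie in $[0,\mu]$, so the supremum formula follows.

For a single constraint, $\Phi_\varphi(R)>s$ holds exactly for $R<V$. Continuity and $\Phi_\varphi(\mu)=0<s$ give $V<\mu$ and $\Phi_\varphi(V)=s$. Lemma 5 then supplies the optimal menu. ∎

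### An application with infinitely many constraints

Suppose the seller knows the law of the true value $Y\ge0$, with mean $\mu$, but does not know what the buyer has learned about $Y$. Put $m(b)=E\min(Y,b)$. The relevant set $\mathcal P_Y$ consists of the laws with mean $\mu$ and $E\min(X,b)\ge m(b)$ for all $b>0$. Roesler and Szentes [7] and Du [4] solved the unrestricted version. For finite $N$, Wang's geometric menus suffice for every prior.

**Corollary 6.**
$$V_N(\mathcal P_Y)=\sup_{0<a<b}\frac{m(b)-a}{N((b/a)^{1/N}-1)}.$$
The uniform lottery over the prices $p_i=a(b/a)^{(i-1)/N}$ guarantees at least the displayed ratio.

*Proof.* With $r=(b/a)^{1/N}$, telescoping gives $(r-1)\sum_ip_i\mathbf 1\{x\ge p_i\}\ge\min(x,b)-a$. This proves the guarantee.

Conversely, let $0<R<V_N(\mathcal P_Y)$. Theorem 1 gives $p\in\Lambda(R)$ and $b$ with $E_{Q_p}\min(X,b)<m(b)$. Necessarily $R<b<z$. Put $r=(b/R)^{1/(N+1)}$. Applying (1) and the AM–GM inequality to the ladder with entries $\min(p_i,b)$ gives $m(b)>R((N+1)r-N)$. So the displayed ratio exceeds $R$ at $a=Rr$. ∎

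## 4. Proof of Theorem 2

Let $\varphi$ be regular. Put $\psi(x)=x\varphi''(x)$ and $g_i=\varphi'(z)-\varphi'(p_i)$, so that $g_{N+1}=0$.

**Lemma 7.** For $0<R<\mu$, every ladder attaining $\Phi_\varphi(R)$ is stationary.

*Proof.* Suppose a maximizer $p$ is not strictly increasing. Then fewer than $N$ distinct entries lie in $(R,z)$. Let $a$ list these entries and one new point $y\in(R,z)$, repeated as necessary.

Let $S$ and $\tilde S$ be the survival functions of $Q_p$ and $Q_{p(a,R)}$. We have $\tilde S\le S$ below $z$, with strict inequality just to the right of $y$, and $\tilde S\ge S$ above $z$. The means agree, so the change in $E\varphi$ is
$$\int_R^\infty(\varphi'(x)-\varphi'(z))(\tilde S(x)-S(x))\,dx>0.$$
This contradicts maximality.

We may therefore apply Lagrange multipliers in $(p_1,\dots,p_N,z)$. By (1), the $z$-derivatives of the mean and of $E\varphi$ are $R/p_N$ and $R\varphi'(z)/p_N$. The multiplier is thus $\theta=\varphi'(z)$. Setting the $p_i$-derivative of $E_{Q_p}h$ to zero gives
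$$g_iu_{i-1}=W_i,\qquad 1\le i\le N,\tag{5}$$
which is (3). ∎

**Lemma 8.** Each $\Lambda(R)$ contains at most one stationary ladder.

*Proof.* Consider a $C^1$ curve of stationary ladders, with no restriction on the mean. Let a dot denote differentiation along it, and put $\xi_i=\dot p_i/p_i$. Then $\dot u_i=r_i(\xi_{i+1}-\xi_i)$. Multiplying (3) by $g_i$ and differentiating gives
$$g_i\dot u_{i-1}=g_{i+1}\dot u_i+\gamma_i\xi_{N+1}-\beta_i\xi_i,\tag{6}$$
where
$$\gamma_i=(u_i-u_{i-1})\psi(z),\qquad \beta_i=\int_1^{r_i}\psi(p_iy)\,dy-u_{i-1}\psi(p_i).$$

We claim that
$$\beta_i\ge\gamma_i>0.\tag{7}$$
Since $\frac d{dt}\varphi'(e^t)=\psi(e^t)$, the right derivative of $\psi$ with respect to $\varphi'$ equals the right derivative of $\ln\psi(e^t)$ with respect to $t$. By regularity this is nonincreasing, so $\psi$ is a concave function of $\varphi'$.

Let $\lambda(y)$ be the integrand in (3). Then $\varphi'(p_iy)=\lambda\varphi'(p_i)+(1-\lambda)\varphi'(z)$, and hence
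$$\psi(p_iy)\ge\lambda\psi(p_i)+(1-\lambda)\psi(z).$$
Integrating over $[1,r_i]$ proves (7).

First hold $z$ fixed and decrease $p_N$, so that $\xi_N<0=\xi_{N+1}$. Backward induction in (6) gives $\xi_0<\dots<\xi_N<0$. Thus $\partial p_0/\partial p_N>0$. Also $z/r_N^{N+1}\le p_0<p_N$, so $p_0$ ranges over $(0,z)$. For each $z>R$ there is therefore exactly one stationary ladder with $p_0=R$. By the implicit function theorem it is $C^1$ in $z$.

Now move along this curve, with $\xi_0=0$ and $\xi_{N+1}=1$. Suppose $\max_j\xi_j>1$, attained at $i\in\{1,\dots,N\}$. Then $\dot u_{i-1}\ge0\ge\dot u_i$ and $\gamma_i-\beta_i\xi_i<0$, contradicting (6). Hence all $\xi_i\le1$. Since $r_0<\dots<r_N$,
$$\sum_{i=0}^N\dot u_i=r_N-\sum_{i=1}^N(r_i-r_{i-1})\xi_i\ge r_0>0.$$
By (1), the mean strictly increases along the curve, so it equals $\mu$ at most once. ∎

**Existence and uniqueness of the ladder.** For large $n$, let $F_n$ be the law on $\{1/n,n\}$ with mean $\mu$. It is the law of a ladder with $p_1=\dots=p_N=1/n$, and $E_{F_n}\varphi\to\bar s>s$. Theorem 1 shows that the value $V$ lies in $(0,\mu)$ and that $\Phi_\varphi(V)=s$. By Lemmas 7 and 8, the maximizer $p^*\in\Lambda(V)$ is unique and stationary. Its menu is optimal.

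Let $p$ be any stationary ladder satisfying the two equations. By the same lemmas it attains $\Phi_\varphi(p_0)$, so $\Phi_\varphi(p_0)=s$. Theorem 1 gives $V\le p_0$, and Lemma 5 gives $V\ge p_0$. Hence $p=p^*$.

**Uniqueness of the prices.** Let $(a,w)$ be an optimal menu. Suppose $p(a,V)$ has dispersion below $s$. Then so does $p((1-\varepsilon)a,(1-\varepsilon)^2V)$ for small $\varepsilon>0$. By (4), the guarantee is at most $(1-\varepsilon)V$, a contradiction. Thus $p(a,V)=p^*$. Since $V<p_i^*<z^*$, we get $a_i=p_i^*$ for $1\le i\le N$.

**Uniqueness of the weights.** For small $\delta\in\mathbb R^N$, change the survival levels $V/p_i^*$ of $Q_{p^*}$ to $(V+\delta_i)/p_i^*$, and move the top point to restore the mean. The top point moves by $O(|\delta|)$, and $h'(z^*)=0$. So $Eh$ changes by $W\cdot\delta+O(|\delta|^2)$, and the new dispersion is
$$s-W\cdot\delta+O(|\delta|^2).$$

If $w\ne W/D$, these two vectors are linearly independent. We can then choose a small $\delta$ with $w\cdot\delta<0<W\cdot\delta$ and dispersion below $s$. Now shift each jump at $p_i^*$ slightly to the left and restore the mean again. The dispersion remains below $s$, and the menu earns $V+w\cdot\delta<V$. This contradiction gives $w=W/D$.

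**The equality constraint.** Fix a menu and a feasible $F$ with $E_F\varphi<s$. For large $n$, some mixture of $F$ and $F_n$ has dispersion exactly $s$. Its revenue is at most the revenue under $F$ plus the revenue under $F_n$, and the latter tends to zero. So every menu has the same guarantee under both constraints. This completes the proof of Theorem 2. ∎

**Remark.** Convexity alone does not give uniqueness. Take $N=1$, $\mu=9$ and $s=1$. Let $\varphi$ equal $4-x$ on $(0,2]$, $x/(x-1)$ on $[2,3]$, and $(9-x)^+/4$ on $[3,\infty)$. A ladder in $\Lambda(1)$ has dispersion $(1-1/p_1)\varphi(p_1)\le1$, with equality for $p_1\in[2,3]$. By Theorem 1 and Lemma 5, every price in $[2,3]$ is optimal.

## 5. Proof of Theorem 3

The limit $s\uparrow\bar s$ corresponds to $v\to\infty$. Write $f\asymp g$ if $f/g$ stays bounded away from $0$ and $\infty$ in this limit. Put $\rho_i=p_i/z$, so that $\rho_i\to0$ for $i\le N$. Let $G(\rho)=(1-\rho^{q-1})/(q-1)$, with $G(\rho)=-\ln\rho$ if $q=1$. Equations (1), (3) and (5) give
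$$u_{i-1}=\int_1^{r_i}\frac{G(\rho_iy)}{G(\rho_i)}\,dy,\qquad w_i\propto G(\rho_i)u_{i-1},\qquad \frac{p_j}\mu=\frac{r_0\cdots r_{j-1}}{1+\sum_{i=0}^Nu_i}.\tag{8}$$
The last denominator is $\asymp v$. Also $G(\rho_{i+1})/G(\rho_i)\le u_{i-1}/u_i\le1$. If all weights are $\asymp1$, then $\bar p\asymp p_N$.

**Case $q>1$.** Direct integration gives $u_{N-1}\sim(1-1/q)v$. Since $G(\rho_i)\to1/(q-1)$ for $i\le N$, the same asymptotic holds for every $u_i$ with $i<N$. All claims follow from (8).

**Case $q=1$.** Here $u_{N-1}=(v-\ln r_N)/\ln r_N$. For $i<N$ we have $\ln r_i\le\ln r_N\le G(\rho_{i+1})$, so $1\le G(\rho_i)/G(\rho_{i+1})\le2$. Thus $u_i\asymp v/\ln v$ for $i<N$, and all weights are $\asymp1$. Hence $\bar p\asymp v^{N-1}/(\ln v)^N\to\infty$.

**Case $0<q<1$.** Integration gives
$$u_{i-1}=\frac{(r_i^q-1)/q-\rho_i^{1-q}u_i}{1-\rho_i^{1-q}}.$$
When $r_i\to\infty$, this is asymptotic to $(1/q-\rho_{i+1}^{1-q})r_i^q$, and the coefficient lies in $[1/q-1,1/q]$. Backward induction gives $r_{i-1}\asymp r_i^q\to\infty$ for $1\le i\le N$. Therefore $w_i/w_{i+1}\asymp r_i^{1-q}r_{i-1}/r_i\asymp1$, and
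$$\bar p\asymp p_N\asymp v^{\,q+q^2+\dots+q^N-1}.$$

**Case $q\le0$.** The integrand in (8) is at most $y^{q-1}\le1/y$. So $u_i\le\ln(1+v)$ for $i<N$, and $\bar p\le p_N\le\mu(1+\ln(1+v))^N/(1+v)\to0$. ∎

## 6. Proof of Theorem 4

We show that $\ln\bar p$ and every $\ln p_j$ are strictly convex functions of $L=\ln(z/p_1)$.

Take $\varphi(x)=(x-\mu)^2/2$. Parametrize the optimal ladder by $v=u_N$, which is a strictly increasing function of $\sigma$. Dots denote $d/dv$. Unless stated otherwise, monotonicity is weak and refers to $v$. Put
$$x_i=z/p_i,\qquad y_i=x_i-1,\qquad c_i=1-1/x_i,\qquad \ell_i=\dot x_i/x_i.$$
Here $g_i=zc_i$ and $\beta_i=\gamma_i=z(u_i-u_{i-1})$. Thus (3) and (6) become
$$c_iu_{i-1}=\tfrac12u_i(c_i+c_{i+1}),\qquad c_i\dot u_{i-1}=c_{i+1}\dot u_i+(u_i-u_{i-1})\ell_i,\tag{9}$$
with $\dot u_i=r_i(\ell_i-\ell_{i+1})$. Backward induction gives $0=\ell_{N+1}<\ell_N<\dots<\ell_0$. Since $\ln(1+v)\le L\le N\ln(1+v)$, the map $v\mapsto L$ is an increasing diffeomorphism of $(0,\infty)$.

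### Step 1. Three monotone quantities

Define
$$K_i=\frac{z-p_{i+1}}{p_{i+1}-p_i},\qquad A(K)=\frac{2(K+1)^2}{2K+1}=K+\frac32+\frac1{4K+2}.$$
On $[0,\infty)$, the function $A$ is convex and increasing, with $A(0)=2$. The definitions give $K_N=0$ and
$$u_i=\frac{y_i}{K_i+1},\qquad r_i=\frac{K_i+x_i}{K_i+1},\qquad \frac{c_{i+1}}{c_i}=\frac{K_i}{K_i+1}.\tag{10}$$
With $A_i=A(K_i)$, the first equation in (9) gives
$$u_{i-1}=\frac{y_i}{A_i},\qquad K_{i-1}=A_i+y_i,\qquad x_{i-1}=\frac{x_iK_{i-1}}{A_i}.\tag{11}$$

*Claim: $K_i$ increases, $K_i/x_i$ decreases, and $K_i^3/x_i$ increases.*

All three statements are trivial for $i=N$, and we use backward induction. The first follows directly from (11).

For the second, $K_{i-1}/x_{i-1}=A_i/x_i$. This is $2/x_N$ when $i=N$. Otherwise it is the product of the decreasing functions $A(K_i)/K_i$ and $K_i/x_i$.

For the third, the induction hypothesis says $3\dot K_i\ge K_i\ell_i$. Convexity gives $KA'(K)\ge A(K)-2$, so $3\dot A_i\ge(A_i-2)\ell_i$. By (11), $K_{i-1}^3/x_{i-1}=A_i(A_i+y_i)^2/x_i$. Since $\dot y_i=(1+y_i)\ell_i$, its logarithmic derivative is at least
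$$\ell_i\Big[\frac{A_i-2}{3A_i}+\frac{2(A_i+1+3y_i)}{3(A_i+y_i)}-1\Big]\ \ge\ \ell_i\Big[\frac{A_i-2}{3A_i}+\frac{2(A_i+1)}{3A_i}-1\Big]=0.$$
This proves the claim.

### Step 2. The ratios $\eta_i=\ell_{i-1}/\ell_i$ increase

Fix $1\le i\le N$, and write $K=K_i$ and $x=x_i$. Divide the second equation in (9) by $c_ir_{i-1}$ and use (10):
$$\ell_{i-1}-\ell_i=\alpha_i(\ell_i-\ell_{i+1})+b_i\ell_i,$$
where
$$\alpha_i=\frac{K(K+x)}{(K+1)^2r_{i-1}},\qquad b_i=\frac{x}{2(K+1)^2r_{i-1}}.$$
By (11), $\alpha_i+b_i=(A_i-1+y_i)/(A_ir_{i-1})=1-1/K_{i-1}$. Hence
$$\ell_{i-1}=d_i\ell_i-\alpha_i\ell_{i+1},\qquad d_i=2-1/K_{i-1}.\tag{12}$$
Each $d_i$ is positive and increasing, and $1<\eta_i\le d_i<2$.

Equation (11) also gives
$$r_{i-1}d_i=2+\frac{2x-3}{A_i}=\frac{4K^2+2K+1+2(2K+1)x}{2(K+1)^2}.$$
Therefore, for $i<N$,
$$\frac{d_id_{i+1}}{\alpha_i}=\frac{(2K-1)\big(4K^2+2K+1+2(2K+1)x\big)}{2K^2(K+x)}=4-\frac{1+1/(2x)}{K^3/x+K^2}.$$
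This positive quantity increases by Step 1.

Put $Z_i=\eta_i/d_i>0$. By (12),
$$Z_N=1,\qquad Z_i=1-\frac{\alpha_i}{d_id_{i+1}}\cdot\frac1{Z_{i+1}}.$$
Backward induction shows that each $Z_i$ increases. Hence so does $\eta_i=d_iZ_i$.

From now on, primes denote $d/dL$. We record two consequences. First,
$$\big(\ln(p_j/p_1)\big)'=1-\frac1{\eta_2\cdots\eta_j}\tag{13}$$
increases, so $\ln(p_j/p_1)$ is convex in $L$.

Second, $\nu=(\ln r_0)'=\eta_1-1$ is positive and increasing. Since $r_0<r_i$ for $i\ge1$, we have $\ln r_0\le L/N$ for all $L>0$. Convexity of $\ln r_0$ therefore forces
$$0<\nu\le1/N.\tag{14}$$

### Step 3. The lowest price

By (5) and (9), the weights are $w_i=\omega_i/\Omega$, where
$$\omega_i=c_iu_{i-1}=\tfrac12u_i(c_i+c_{i+1})=\tfrac12x_i(c_i^2-c_{i+1}^2),\qquad \Omega=\sum_{i=1}^N\omega_i.$$
In particular,
$$\frac{w_{i+1}}{w_i}=\frac{2K_i}{2K_i+1}<1.\tag{15}$$

Regard $\Omega=\frac12\sum_ix_i(c_i^2-c_{i+1}^2)$ as a function of $\ln x_1,\dots,\ln x_N$. Its partial derivative in $\ln x_i$ is $\omega_i-u_{i-1}c_i=0$ for $i\ge2$, and is $\omega_1+c_1$ for $i=1$. Hence
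$$\Omega'=r_0c_1.\tag{16}$$

Put $T_i=r_{i-1}c_i$. Then $T_i=\omega_i+c_i$ for $i\le N$, and $T_{N+1}=0$. Using $c_i-c_{i+1}=u_i(1-c_i)$ and $y_i=x_ic_i$, we find
$$T_i-T_{i+1}=u_i-\omega_i,\qquad T_iy_i-T_{i+1}y_{i+1}=\omega_i(y_i+2).$$
Summing over $i$ gives
$$\sum_{i=1}^Nu_i=\Omega+r_0c_1,\qquad \sum_{i=1}^N\omega_iy_i=r_0c_1y_1-2\Omega.\tag{17}$$

By (1) and (17),
$$H:=\mu/p_1=1+c_1+B,\qquad B:=\Omega/r_0.$$
By (15), $\Omega\le Nc_1u_0$, so $0<B<Nc_1$. Then (14) and (16) give $B'=c_1-\nu B>0$. Since $c_1'=1-c_1$,
$$H'=1-\nu B.$$
This is positive and strictly decreasing. Thus $H$ is strictly increasing and strictly concave, and $\ln p_1=\ln\mu-\ln H$ is strictly decreasing and strictly convex. Together with (13), this shows that every $\ln p_j$ is strictly convex.

### Step 4. The expected price

Telescoping gives $\sum_i\omega_ip_i=zc_1^2/2$, so $\bar p/p_1=x_1c_1^2/(2\Omega)$. By (16) and (17),
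$$\big(\ln(\bar p/p_1)\big)'=1+\frac2{y_1}-\frac{r_0c_1}{\Omega}=1-\sum_{i=1}^Nw_ie_i,\qquad e_i=\frac{y_i}{y_1}.\tag{18}$$
By (10), $e_{i+1}/e_i=K_i/(K_i+x_i)$. So $e_i$ decreases in $i$, and by Step 1 it also decreases in $v$.

Let $v<\tilde v$. By (15) and Step 1, $w_i(\tilde v)/w_i(v)$ increases in $i$. Thus $w(\tilde v)$ stochastically dominates $w(v)$, and
$$\sum_iw_i(\tilde v)e_i(\tilde v)\le\sum_iw_i(\tilde v)e_i(v)\le\sum_iw_i(v)e_i(v).$$
So (18) increases. Adding the strictly convex function $\ln p_1$ shows that $\ln\bar p$ is strictly convex in $L$.

### Step 5. The two ends

As $L\to0$, we have $c_1\to0$ and $B\to0$. Hence $p_1\to\mu$ and $(\ln p_1)'=-H'/H\to-1$. The derivative (13) is at most $1-2^{-N}$. The derivative (18) is at most $1-w_1\le1-1/N$. So $\ln\bar p$ and every $\ln p_j$ have negative derivative for small $L$.

As $L\to\infty$, Theorem 3 with $q=2$ gives $\bar p\to\infty$, $p_j\to\infty$ for $j\ge2$, and $p_1\to\mu/(N+2)$.

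Strict convexity now gives exactly one turning point for $\bar p$ and for each $p_j$ with $j\ge2$. Since $L$ is strictly increasing in $\sigma$, the same holds in $\sigma$. Finally, $(\ln p_{j+1}-\ln p_j)'=(\ell_j-\ell_{j+1})/\ell_1>0$, so $\sigma_{j+1}<\sigma_j$. ∎
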